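# Hamilton's Harnack quantity as the curvature of a Lorentzian Ricci soliton

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Differential Harnack inequalities go back to the work of Li and Yau [LY] on the heat equation. Their counterpart for the Ricci flow is Hamilton's matrix inequality [H2]. Hamilton noticed in section 14 of [H3] that his Harnack quantity evolves as if it were a curvature operator. Chow and Chu [CC1] then found a connection on space-time of which it is the curvature, and proved that this connection and a degenerate metric together solve the Ricci flow. Their construction was extended in [CC2] to flows modified by an arbitrary vector field, and by Chow and Knopf [CK] to flows with a cosmological term. Later Perelman [P, §6] and Cabezas-Rivas and Topping [CT1, CT2] constructed Riemannian metrics which are Ricci flat, or Ricci solitons, up to errors that vanish in a limit.

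Here we give a short proof of the theorem of Chow and Chu. Let $(M^n,g(t))$, $t\in[0,T)$, be a smooth solution of
$$\frac{\partial}{\partial t}g_{ij}=-2R_{ij}. \tag{1.1}$$
Our conventions are $R(\partial_i,\partial_j)\partial_k=[\nabla_i,\nabla_j]\partial_k=R^l_{ijk}\partial_l$, $R_{ijkl}=g_{lp}R^p_{ijk}$ and $R_{jk}=R^p_{pjk}$. Put
$$P_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik},\qquad M_{ij}=\Delta R_{ij}-\tfrac12\nabla_i\nabla_jR+2R_{pijq}R^{pq}-R_{ip}R^p_j .$$
The Harnack quantity of a 2-form $U$ and a 1-form $W$ is
$$Z=M_{ij}W^iW^j-2P_{ijk}U^{ij}W^k+R_{ijkl}U^{ij}U^{lk}. \tag{1.2}$$
Hamilton's inequality is $Z+\frac1{2t}R_{ij}W^iW^j\ge0$, for complete solutions with bounded nonnegative curvature operator. None of these hypotheses is needed below.

Our proof uses one more variable $s$ and the Lorentzian metric
$$\hat g=g(t)+R\,dt^2+2\,dt\,ds. \tag{1.3}$$
Modulo $\partial/\partial s$, the Levi-Civita connection of $\hat g$ is the connection of Chow and Chu. Moreover, $\hat g$ is an exact steady Ricci soliton with potential $s$. A steady soliton generates a Ricci flow, and here that flow projects to translation in $t$. This gives the degenerate Ricci flow.

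The proof in [CC1] derives two lists of identities for the covariant derivative of the space-time Ricci tensor and then checks the flow equation case by case. The proof in [CC2] also proceeds by cases. So does the one in [CK, §2.2], which is the shortest we know and treats only flows without a vector field. In our argument the covariant derivative of the space-time Ricci tensor is never computed, the flow equation is not split into cases, and no limit is taken. The same lines cover the modified flows of [CC1] and [CC2].

The ingredients have a history. Projecting a Lorentzian metric along a parallel null vector field is the construction of Eisenhart [E] and of Duval, Burdet, Künzle and Perrin [DBKP]. Tseytlin [T] showed that such metrics give string vacua when the transverse metric follows the renormalization group flow. To first order his vacuum equation is the steady soliton equation, and (1.3) has the form of his ansatz (4.1). Thus Proposition 2.3 is in substance his, although we prove it independently. The idea of regarding space-time as a soliton is central to [CT1, CT2], and the coefficients in (3.4) below occur in the approximating metrics of [CC2, §6]. Our contribution is to identify the connection of Chow and Chu as the projection of this soliton, and to deduce their theorem from it.

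## 2 Main result

Let $\tilde M=M\times[0,T)$ and $x^0=t$. The indices $i,j,k,l,p,q$ run from $1$ to $n$, and Greek indices run from $0$ to $n$. The degenerate metric on $T^*\tilde M$ is given by $\tilde g^{ij}=g^{ij}$ and $\tilde g^{0\alpha}=0$. The torsion-free connection $\tilde\nabla$ of [CC1] is given by
$$\tilde\Gamma^k_{ij}=\Gamma^k_{ij},\qquad \tilde\Gamma^0_{\alpha\beta}=0,\qquad \tilde\Gamma^k_{i0}=-R^k_i,\qquad \tilde\Gamma^k_{00}=-\tfrac12\nabla^kR. \tag{A1–A4}$$
Its curvature $\tilde R^\mu_{\alpha\beta\gamma}$ and Ricci tensor $\tilde R_{\beta\gamma}=\tilde R^\alpha_{\alpha\beta\gamma}$ are defined as in section 1. The results of [CC1] are stated for the translates of $(\tilde g,\tilde\nabla)$ by a time $\tau$. Since a translate of a solution is a solution, it suffices to take $\tau=0$.

**Theorem 2.1** (Chow–Chu). *We have $\tilde\nabla\tilde g=0$, and $(\tilde g,\tilde\nabla)$ solves the Ricci flow for degenerate metrics:*
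$$\frac{\partial}{\partial t}\tilde g^{\alpha\beta}=2\tilde g^{\alpha\gamma}\tilde g^{\beta\mu}\tilde R_{\gamma\mu},\qquad
\frac{\partial}{\partial t}\tilde\Gamma^\gamma_{\alpha\beta}=-\tilde g^{\gamma\mu}\big(\tilde\nabla_\alpha\tilde R_{\beta\mu}+\tilde\nabla_\beta\tilde R_{\alpha\mu}-\tilde\nabla_\mu\tilde R_{\alpha\beta}\big).$$

**Theorem 2.2** (Chow–Chu). *We have $\tilde R^0_{\alpha\beta\gamma}=0$. Writing $\tilde R_{\alpha\beta\gamma l}=g_{lp}\tilde R^p_{\alpha\beta\gamma}$,*
$$\tilde R_{ijkl}=R_{ijkl},\qquad \tilde R_{ij0l}=-P_{ijl},\qquad \tilde R_{i0kl}=P_{kli},\qquad \tilde R_{i00l}=M_{il}.$$
*Also $\tilde R^l_{i00}=\frac{\partial}{\partial t}R^l_i-\frac12\nabla_i\nabla^lR-R^p_iR^l_p$.*

The other components follow by antisymmetry in the first two indices. The link between the two theorems is the following.

**Proposition 2.3.** *The metric (1.3) satisfies $\widehat{Rc}+\hat\nabla^2s=0$.*

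These three statements are proved in section 3, in a more general form.

**Corollary 2.4.** *If $\omega^{ij}=U^{ij}$ and $\omega^{i0}=W^i$, then $\tilde R_{i\beta\gamma l}\,\omega^{i\beta}\omega^{l\gamma}=Z$.*

Proof. By Theorem 2.2 the left side is
$$R_{ijkl}U^{ij}U^{lk}-P_{ijl}U^{ij}W^l+P_{kli}W^iU^{lk}+M_{il}W^iW^l,$$
and the two middle terms are equal. ∎

## 3 The modified flow and the proofs

Let $V$ be any time-dependent vector field on $M$, and suppose that
$$\frac{\partial}{\partial t}g_{ij}=-2R_{ij}+\nabla_iV_j+\nabla_jV_i. \tag{3.1}$$
Let $\tilde V=V_i\,dx^i+h\,dt$, where $h$ is any function on $\tilde M$. Keep $\tilde g$ as before and set
$$\tilde\Gamma^k_{ij}=\Gamma^k_{ij},\qquad \tilde\Gamma^0_{\alpha\beta}=0,\qquad \tilde\Gamma^k_{i0}=-R^k_i+\nabla_iV^k,\qquad \tilde\Gamma^k_{00}=g^{kl}\partial_tV_l-\tfrac12\nabla^k(R+|V|^2). \tag{D1–D4}$$
The case $\tilde V=0$ is section 2. The case $\tilde V=df$ is section 3 of [CC1], and the general case is section 3 of [CC2].

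Apart from the symmetries of curvature and the contracted Bianchi identity, we quote two standard formulas. The first is Hamilton's evolution equation for the Ricci tensor [H1, Corollary 7.3]. Under (1.1) it reads $\partial_tR^l_i=\Delta R^l_i+2g^{lj}R_{pijq}R^{pq}$. By diffeomorphism invariance, the term $\mathcal L_Vg$ in (3.1) adds $\mathcal L_VR^l_i$ to the right side. Hence
$$M^l_i=(\partial_t-\mathcal L_V)R^l_i-\tfrac12\nabla_i\nabla^lR-R^p_iR^l_p. \tag{3.2}$$
The second is that a variation $\dot G=-2H$ of a nondegenerate metric $G$, of any signature, gives
$$(G^{ab})^{\cdot}=2G^{ac}G^{bd}H_{cd},\qquad \dot\Gamma^c_{ab}=-G^{cd}(\nabla_aH_{bd}+\nabla_bH_{ad}-\nabla_dH_{ab}). \tag{3.3}$$

On $\hat M=\tilde M\times\mathbb R$, with last coordinate $s$, define the Lorentzian metric
$$\hat g=g_{ij}(dx^i+V^idt)(dx^j+V^jdt)+R\,dt^2+2\,dt\,ds. \tag{3.4}$$
Thus $\hat g_{ij}=g_{ij}$, $\hat g_{i0}=V_i$, $\hat g_{00}=R+|V|^2$, $\hat g_{0s}=1$ and $\hat g_{is}=\hat g_{ss}=0$. Lowering indices shows that the gradients of the coordinates are
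$$\hat\nabla t=\partial_s,\qquad \hat\nabla x^k=g^{kl}\partial_l-V^k\partial_s,\qquad \hat\nabla s=\partial_t-V-R\,\partial_s. \tag{3.5}$$
In particular $|\hat\nabla s|^2=-R$.

**Lemma 3.1.** *The field $\partial_s$ is parallel, $\hat g^{\alpha\beta}=\tilde g^{\alpha\beta}$, and $\hat\Gamma^\gamma_{\alpha\beta}=\tilde\Gamma^\gamma_{\alpha\beta}$.*

Proof. The formula for $\hat g^{\alpha\beta}$ follows from (3.5). No coefficient of $\hat g$ depends on $s$, and those with an index $s$ are constant. So every Christoffel symbol of the first kind with an index $s$ vanishes. Therefore $\partial_s$ is parallel and
$$\hat\Gamma^\gamma_{\alpha\beta}=\tfrac12\tilde g^{\gamma l}\big(\partial_\alpha\hat g_{\beta l}+\partial_\beta\hat g_{\alpha l}-\partial_l\hat g_{\alpha\beta}\big).$$
This gives (D1), (D2) and (D4) at once. For $(\alpha,\beta)=(i,0)$ the bracket is $\partial_tg_{il}+\partial_iV_l-\partial_lV_i=-2R_{il}+2\nabla_iV_l$, which gives (D3). ∎

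In other words, $\tilde\nabla$ is $\hat\nabla$ modulo $\partial_s$. We identify covariant tensors on $\tilde M$ with their pull-backs to $\hat M$. The lemma has two immediate consequences.

(a) We have $\tilde\nabla\tilde g=0$, and $\hat\nabla=\tilde\nabla$ on pulled-back tensors.

(b) The covariant curvature tensor of $\hat g$ annihilates the parallel field $\partial_s$ and does not depend on $s$. So it is a tensor $\tilde R_{\alpha\beta\gamma\mu}$ on $\tilde M$ with all the Riemannian symmetries. The curvature of $\tilde\nabla$ is $\tilde R^\nu_{\alpha\beta\gamma}=\tilde g^{\nu\mu}\tilde R_{\alpha\beta\gamma\mu}$, and $\widehat{Rc}=\widetilde{Rc}$.

Let $X=\partial_t-V$ be the projection of $\hat\nabla s$ to $\tilde M$. Call a vector *spatial* if it is tangent to $M$. For spatial $Y$,
$$\tilde\nabla_YX=-Rc(Y),\qquad \tilde\nabla_XX=-\tfrac12\nabla R. \tag{3.6}$$
The first identity is (D3). The second is the projection of $\hat\nabla_{\hat\nabla s}\hat\nabla s=\frac12\hat\nabla|\hat\nabla s|^2=-\frac12\hat\nabla R$.

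**Theorem 3.2.** *We have $\tilde R^0_{\alpha\beta\gamma}=0$ and*
$$\begin{aligned}
\tilde R_{ijkl}&=R_{ijkl},\\
\tilde R_{ij0l}&=-P_{ijl}+R_{ijpl}V^p,\\
\tilde R_{i0kl}&=P_{kli}+R_{ipkl}V^p,\\
\tilde R_{i00l}&=M_{il}-(P_{ipl}+P_{lpi})V^p+R_{ipql}V^pV^q,
\end{aligned}$$
*where $M$ is also given by (3.2).*

Proof. The first two statements follow from (D1) and (D2). Let $Y,Y'$ be spatial fields. Then $[X,Y]$ is spatial too, and (3.6) gives
$$\tilde R(Y,Y')X=-(\nabla_YRc)(Y')+(\nabla_{Y'}Rc)(Y),$$
$$\begin{aligned}
\tilde R(Y,X)X&=-\tfrac12\nabla_Y\nabla R+\tilde\nabla_X(Rc(Y))-Rc([X,Y])\\
&=-\tfrac12\nabla_Y\nabla R-Rc^2(Y)+[X,Rc(Y)]-Rc([X,Y]).
\end{aligned}$$
The last two terms are $((\partial_t-\mathcal L_V)Rc)(Y)$, so $\tilde R(Y,X)X=M(Y)$ by (3.2). Using $X$ as an index, and the symmetries in (b) for the middle formula, we have
$$\tilde R_{ijXl}=-P_{ijl},\qquad \tilde R_{iXkl}=-\tilde R_{klXi}=P_{kli},\qquad \tilde R_{iXXl}=M_{il}. \tag{3.7}$$
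Substituting $\partial_t=X+V$ finishes the proof. ∎

**Corollary 3.3.** *The metric (3.4) satisfies $\widehat{Rc}+\hat\nabla^2s=0$.*

Proof. Tracing $\tilde R_{ijkl}=R_{ijkl}$ and (3.7) gives
$$\tilde R_{jk}=R_{jk},\qquad \tilde R_{jX}=-g^{il}P_{ijl}=\tfrac12\nabla_jR,\qquad \tilde R_{XX}=\operatorname{tr}M=\tfrac12X(R).$$
For the last equality, average the trace $\frac12\Delta R+|Rc|^2$ of the definition of $M$ with the trace $X(R)-\frac12\Delta R-|Rc|^2$ of (3.2).

So $\widehat{Rc}$ equals $Rc$ on spatial vectors, and $\widehat{Rc}(\cdot,\hat\nabla s)=\frac12dR$. On the other hand, $\hat\nabla^2s$ equals $-Rc$ on spatial vectors by (3.6), and
$$\hat\nabla^2s(\cdot,\hat\nabla s)=\tfrac12d|\hat\nabla s|^2=-\tfrac12dR.$$
Both tensors annihilate $\partial_s$. Since $\partial_s$, $\hat\nabla s$ and the spatial vectors span $T\hat M$, the two tensors add up to zero. ∎

**Theorem 3.4.** *Let $H_{\alpha\beta}=\tilde R_{\alpha\beta}-\frac12(\tilde\nabla_\alpha\tilde V_\beta+\tilde\nabla_\beta\tilde V_\alpha)$. Then*
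$$\frac{\partial}{\partial t}\tilde g^{\alpha\beta}=2\tilde g^{\alpha\gamma}\tilde g^{\beta\mu}H_{\gamma\mu},\qquad
\frac{\partial}{\partial t}\tilde\Gamma^\gamma_{\alpha\beta}=-\tilde g^{\gamma\mu}\big(\tilde\nabla_\alpha H_{\beta\mu}+\tilde\nabla_\beta H_{\alpha\mu}-\tilde\nabla_\mu H_{\alpha\beta}\big).$$

Proof. Let $\xi$ be the vector field dual to $ds+\tilde V$. Corollary 3.3 gives $\mathcal L_\xi\hat g=-2H$.

By (3.5), $\xi=\partial_t+(h-R-|V|^2)\partial_s$. Its flow $\psi_\tau$ therefore covers the translation $(x,t)\mapsto(x,t+\tau)$ and preserves each $dx^\alpha$. Pull back by $\psi_\tau$ the identities of Lemma 3.1,
$$\hat g(dx^\alpha,dx^\beta)=\tilde g^{\alpha\beta},\qquad \hat\nabla dx^\gamma=-\tilde\Gamma^\gamma_{\alpha\beta}\,dx^\alpha\otimes dx^\beta .$$
We find that the Greek components of the inverse and of the Christoffel symbols of $\psi_\tau^*\hat g$ are $\tilde g^{\alpha\beta}(x,t+\tau)$ and $\tilde\Gamma^\gamma_{\alpha\beta}(x,t+\tau)$.

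Now apply (3.3) to $G=\psi_\tau^*\hat g$ at $\tau=0$. By (a), $H$ and $\hat\nabla H=\tilde\nabla H$ have no components with an index $s$. The Greek components of (3.3) are thus the stated equations. ∎

Taking $\tilde V=0$ proves Theorems 2.1 and 2.2 and Proposition 2.3. Taking $\tilde V=df$ proves Theorems 3.1 and 3.7 of [CC1].

**Remark 3.5.** Chow and Chu found (A4) by guessing, and asked why it works. Take $V=0$ and replace $R\,dt^2$ in (1.3) by $u\,dt^2$, where $u$ is a function on $\tilde M$. Then $\tilde\Gamma^k_{00}=-\frac12\nabla^ku$. For spatial $Y$ the computation of $\widehat{Rc}(Y,\hat\nabla s)=\frac12Y(R)$ is unchanged, whereas $\hat\nabla^2s(Y,\hat\nabla s)=-\frac12Y(u)$. So the soliton equation forces (A4). Since $\hat g$ has scalar curvature $R$, this is the familiar fact that $\hat R+|\hat\nabla s|^2$ is constant on a steady soliton.

## 4 The approximating metrics

In section 4 of [CC1] the connection and the Harnack quantity are obtained as limits from the metrics
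$$\bar g=g+\Big(R+\frac{\epsilon}{2(t+\delta)}\Big)dt^2,\qquad \epsilon,\delta>0.$$
This too can be read off from the soliton. Take $V=0$, and put $\sigma(t)=\frac\epsilon4\log(t+\delta)$ and $\lambda=R+2\sigma'$. Then $\bar g$ is the metric induced by $\hat g$ on the graph $s=\sigma(t)$.

**Lemma 4.1.** *Let $B=\widetilde{Rc}+\sigma''dt^2$. Where $\lambda>0$,*
$$\bar\Gamma^\gamma_{\alpha\beta}=\tilde\Gamma^\gamma_{\alpha\beta}+\lambda^{-1}B_{\alpha\beta}\,\delta^\gamma_0,\qquad
\bar R_{\alpha\beta\gamma\mu}=\tilde R_{\alpha\beta\gamma\mu}-\lambda^{-1}\big(B_{\alpha\mu}B_{\beta\gamma}-B_{\alpha\gamma}B_{\beta\mu}\big).$$

Proof. The normal $\nu=\hat\nabla(s-\sigma)$ projects to $\partial_t$ and satisfies $|\nu|^2=-\lambda$. Proposition 2.3 and $\hat\nabla dt=0$ give $\hat\nabla^2(s-\sigma)=-B$. So the second fundamental form of the graph is $-\lambda^{-1}B\,\nu$. The two identities are the Gauss formula and the Gauss equation. ∎

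**Theorem 4.2** ([CC1, Theorem 4.5]). *Let $\epsilon\to\infty$. If next $\delta\to\infty$, the Levi-Civita connection of $\bar g$ tends to $\tilde\nabla$. If instead $\delta\to0$, then $\bar R_{i\beta\gamma l}\,\omega^{i\beta}\omega^{l\gamma}$ tends to $Z+\frac1{2t}R_{ij}W^iW^j$ for $t>0$.*

Proof. As $\epsilon\to\infty$ we have $\lambda\to\infty$ and $\sigma''/\lambda\to-\frac1{2(t+\delta)}$. By Lemma 4.1, the only corrections that survive are $-\frac1{2(t+\delta)}$ in $\bar\Gamma^0_{00}$ and, up to the curvature symmetries, $\frac1{2(t+\delta)}R_{il}$ in $\bar R_{i00l}$. Both claims follow, the second by Corollary 2.4. ∎
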